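\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hS}{\widehat{S}}

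\title[Unique atomic stationary measures]{Non-invertible random dynamical systems whose only stationary measure is atomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct four smooth locally invertible maps of the torus $\T^d$, $d\ge2$, with no common invariant measure, such that for every choice of probabilities the stationary measure is unique and consists of infinitely many atoms. On the circle we obtain the same with locally bi-Lipschitz maps, and we give two smooth maps for which such a measure attracts all but countably many initial points. This strengthens a theorem of Goverse and Kleptsyn. We also answer their question on H\"older regularity for systems with negative Lyapunov exponents: all stationary measures are H\"older if and only if there is no finite invariant set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

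\subsection{Background and statement of the main result}

Stationary measures of invertible random dynamical systems tend to be regular. For projective actions this goes back to Guivarc'h~\cite{Gu}. Gorodetski, Kleptsyn and Monakov~\cite{GKM} proved it for diffeomorphisms, and even for bi-Lipschitz homeomorphisms, of any closed manifold: if a moment condition holds and the maps have no common invariant measure, then every stationary measure~$\nu$ is \emph{H\"older},
\begin{equation}\label{eq:holder}
\nu(B(x,\eps))\le C\eps^{\alpha}\qquad\text{for all $x$ and all $\eps>0$},
\end{equation}
with some $C,\alpha>0$. The moment condition is automatic for finitely many maps.

Goverse and Kleptsyn~\cite[Theorem~1.1]{GK} showed that local invertibility is not enough. They found finitely many $C^\infty$ locally invertible circle maps with no common invariant measure, and probabilities for which there is a purely atomic stationary measure~$\nu$. This measure is physical: for Lebesgue-almost every $x_0$, the random trajectory $(x_n)$ almost surely satisfies
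\begin{equation}\label{eq:conv}
\frac1n\sum_{j=0}^{n-1}\delta_{x_j}\longrightarrow\nu\quad\text{weakly}.
\end{equation}

Their construction requires the probabilities to favour expansion, and it leaves room for other stationary measures. Indeed, in the symmetric version of their example every invariant measure of the doubling map produces one~\cite[Section~4.3]{GK}. One could therefore still hope that \emph{some} stationary measure is always regular, and in particular that a unique stationary measure is. The following theorem rules this out.

\begin{theorem}[Main result]\label{t:main}
For every $d\ge1$ there exist $C^\infty$ locally invertible maps $f_1,\dots,f_s$ of $\T^d$ with no common invariant measure such that, for every choice of probabilities $p_i>0$, the system $(f_1,\dots,f_s;p_1,\dots,p_s)$ has a purely atomic stationary measure $\nu$ with infinitely many atoms and the following properties.
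\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d\ge2$, then $s=4$ and $\nu$ is the only stationary measure. The convergence~\eqref{eq:conv} holds almost surely for every initial point.
\item If $d=1$, then $s=2$ and all stationary measures are purely atomic. There is a countable set $E$, independent of the probabilities, such that for every $x_0\notin E$ the convergence~\eqref{eq:conv} holds almost surely and the law of $x_n$ converges weakly to~$\nu$. The Lyapunov exponent of $\nu$ is negative, and any two trajectories that start outside $E$ and are driven by the same maps almost surely approach each other exponentially fast.
\end{enumerate}
\end{theorem}

Part~(b) contains \cite[Theorem~1.1]{GK}. Its exceptional set is as small as a negative exponent allows (Corollary~\ref{c:optimal} below). On the circle, that set disappears if one asks only for the regularity used in~\cite{GKM}.

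\begin{theorem}\label{t:lip}
There exist three locally bi-Lipschitz maps of the circle with no common invariant measure such that, for every choice of positive probabilities, the stationary measure is unique, is purely atomic and has infinitely many atoms.
\end{theorem}

\begin{remark}
It matters that there are infinitely many atoms: with finitely many, even real-analytic examples are easy to give. Take disjoint small arcs $Z_1\ni\frac13$ and $Z_2\ni\frac23$ in $\R/\Z$, and a small $\delta>0$. Choose M\"obius diffeomorphisms with $h_1(0)=0$, $h_2(0)=\frac12$ and $h_i'<\delta$ outside~$Z_i$, and put $f_i(x)=h_i(2x)$. Both maps contract the $\delta$-neighbourhood of $\{0,\frac12\}$ towards this set, and every point is sent into that neighbourhood by at least one of them. Hence $p_1\delta_0+p_2\delta_{1/2}$ is the only stationary measure, and it is not invariant.
\end{remark}

The example in Theorem~\ref{t:main}(b) has a repelling invariant set of four points, while those in Theorems~\ref{t:main}(a) and~\ref{t:lip} have no finite invariant set. Unlike in~\cite{GK}, our atoms are not dense. We have not been able to obtain smoothness and uniqueness simultaneously in dimension one.

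\begin{question}
Is there a finite system of $C^\infty$ locally invertible circle maps whose only stationary measure is purely atomic, with infinitely many atoms?
\end{question}

\subsection{Further discussion: when regularity survives}

Open Question~1.3 of~\cite{GK} asks for conditions that restore~\eqref{eq:holder} for locally invertible maps. We give a necessary and sufficient one in the presence of contraction. Let $F_n$ be the random composition of $n$ maps. The top Lyapunov exponent of a stationary measure $\theta$ is
\[
\lambda(\theta)=\lim_{n\to\infty}\frac1n\int\E\log\|DF_n(x)\|\,d\theta(x).
\]
A set $K$ is called \emph{invariant} if it is nonempty and $f_i(K)\subset K$ for all~$i$.

\begin{theorem}\label{t:holder}
Let $f_1,\dots,f_s$ be $C^1$ local diffeomorphisms of a closed connected Riemannian manifold~$M$, applied with positive probabilities, and let $K\subset M$ be a compact invariant set. Assume that $\lambda(\theta)<0$ for every stationary measure $\theta$ on~$K$. Then each of these measures has at most finitely many atoms, and the following are equivalent:
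\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ contains no finite invariant set;
\item no stationary measure on $K$ has an atom;
\item all stationary measures on $K$ satisfy~\eqref{eq:holder} with the same $C,\alpha>0$.
\end{enumerate}
\end{theorem}

Systems satisfying this assumption are the \emph{mostly contracting} ones of Barrientos and Malicet~\cite{BM}. They include circle diffeomorphisms with no common invariant measure, so for finite systems on the circle Theorem~\ref{t:holder} extends the theorem of~\cite{GKM}. No bound on the number of preimages is imposed, in contrast with the condition of injectivity in mean used in~\cite{BOS} to exclude atoms. By Theorem~\ref{t:main}(a), the assumption on the exponents cannot be dropped.

\begin{corollary}\label{c:optimal}
Consider a finite system of $C^1$ local diffeomorphisms of $M$ with no common invariant measure. If a stationary measure $\nu$ has infinitely many atoms and $\lambda(\nu)<0$, then almost sure convergence in~\eqref{eq:conv} fails for infinitely many initial points.
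\end{corollary}

\subsection{Plan of the paper and idea of the proof}

Section~\ref{s:prelim} collects some general tools. One of them is a four-state control, which makes our constructions independent of the probabilities.

The main step is a symbolic example, given in Section~\ref{s:symbolic}. It acts on two stacks of zeros and ones. Usually a zero is moved from one stack to the other. Occasionally a subroutine is started, which may start subroutines of its own. A drift argument, as in~\cite{GK}, shows that a subroutine ends in finite mean time, so the configuration of zeros is positive recurrent. The new feature is that a subroutine leaves extra zeros on top of the stack it interrupted. These zeros accumulate and hide the initial contents of the stacks, which excludes all other stationary measures.

In Section~\ref{s:smooth} we realize the two stacks as the coordinates of a square Cantor set, following Moore~\cite{Mo}. We thicken this set so that it has interior points, using a map that is flat at the sequence of zeros; flatness at this point also underlies the Ghys--Sergiescu realization~\cite{GS} used in~\cite{GK}. Two shears then lead every point of the torus into the thickened set. They are built from functions vanishing exactly on it, a device borrowed from~\cite[Example~1.6]{GK}. The same section contains the two examples on the circle.

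Section~\ref{s:holder} proves Theorem~\ref{t:holder}. As in~\cite{GKM}, we compare an energy of the measure at two scales. To handle multiple preimages, we weight each of them by the size of a ball around it on which the composition is injective and contracting.

\section{Preliminaries}\label{s:prelim}

\subsection{Stationary measures}

The system $(f_1,\dots,f_s;p_1,\dots,p_s)$ generates trajectories $x_{n+1}=f_{\omega_n}(x_n)$, where the letters $\omega_n$ are independent and equal to $i$ with probability $p_i>0$. For a word $w=\omega_0\dots\omega_{n-1}$ we write $F_w=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ and denote its probability by~$p_w$. The \emph{orbit} of $x$ is the set of all points $F_w(x)$. A probability measure $\theta$ is \emph{stationary} if $\theta=\sum_ip_i(f_i)_*\theta$. In that case
\begin{equation}\label{eq:dom}
\theta\ge p_w\,(F_w)_*\theta\qquad\text{for every word }w.
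\end{equation}
In particular, the set of atoms of $\theta$ is invariant or empty.

For continuous maps of a compact metric space, stationary measures exist and decompose into ergodic ones. If the stationary measure is unique, then~\eqref{eq:conv} holds almost surely for every initial point; this is Breiman's law of large numbers~\cite{Br}.

\begin{lemma}\label{l:basic}
Let the maps be continuous on a compact metric space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda$ is an invariant Borel set and $\theta$ is stationary, then $\theta|_\Lambda$ satisfies the stationarity equation. If moreover every point is sent into $\Lambda$ by some $F_w$, then $\theta(\Lambda)=1$.
\item If every ergodic stationary measure has an atom at a given point~$a$, then the stationary measure is unique and purely atomic, and its atoms form the orbit of~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
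(i) The averaged image of $\theta|_\Lambda$ is carried by $\Lambda$, is bounded by $\theta$ and has mass $\theta(\Lambda)$, so it equals $\theta|_\Lambda$. Hence the restriction of $\theta$ to the complement also satisfies the equation. By~\eqref{eq:dom}, that restriction vanishes on every set $F_w^{-1}(\Lambda)$.

(ii) Distinct ergodic measures are mutually singular, so there is only one. The orbit of $a$ is invariant and has positive measure, hence full measure. Each of its points is an atom by~\eqref{eq:dom}.
\end{proof}

\subsection{A four-state control}

Let $T,S$ be two maps of a space $X$. Put $Q=\{0,1,2,3\}$ and $(e_0,e_1,e_2,e_3)=(1,1,2,2)$, and define two maps of $Q\times X$ by
\begin{equation}\label{eq:control}
f_i(j,z)=\begin{cases}
(0,Tz),& i\ne e_j,\\
(j+1,z),& i=e_j,\ j<3,\\
(0,Sz),& i=e_j,\ j=3,
\end{cases}
\qquad i=1,2.
\end{equation}
We call $j$ the \emph{state}. Suppose that $f_1,f_2$ are applied with probabilities $p_1,p_2$. Between two consecutive visits to state~$0$, the point $z$ is then moved exactly once. It is moved by $S$ with probability
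\begin{equation}\label{eq:q}
q=p_1^2p_2^2\le\tfrac1{16},
\end{equation}
and by $T$ otherwise. Note also that $f_2^2$ sends every point to state~$0$, where $f_2$ acts as~$T$.

\begin{lemma}\label{l:control}
The maps~\eqref{eq:control} have no common invariant measure. Their stationary measures correspond bijectively to those of $(T,S;1-q,q)$: the restriction to each $\{j\}\times X$ is a fixed positive multiple of the corresponding measure on~$X$.
\end{lemma}

\begin{proof}
An $f_2$-invariant measure is carried by state~$0$, which $f_1$ sends to state~$1$. For a measure with components $\theta_0,\dots,\theta_3$, stationarity means that $\theta_{j+1}=p_{e_j}\theta_j$ for $j<3$ and $\theta_0=(1-q)T_*\theta_0+qS_*\theta_0$.
\end{proof}

\subsection{Extending locally defined maps}

Since the degree is not restricted, local data can be prescribed freely, even with overlapping images.

\begin{lemma}\label{l:extend}
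\begin{enumerate}[label=\textup{(\roman*)}]
\item Orientation-preserving smooth \textup(respectively, bi-Lipschitz\textup) embeddings of finitely many disjoint closed arcs into the circle extend to a smooth locally invertible \textup(respectively, locally bi-Lipschitz\textup) circle map.
\item Let $B_1,\dots,B_m\subset\T^2$ be disjoint closed rectangles. Let $\varphi_l$ be an orientation-preserving smooth embedding of a neighbourhood of $B_l$ into an open square $\Delta\subset\T^2$, the same for all~$l$. Then some smooth locally invertible map of $\T^2$ equals $\varphi_l$ on $B_l$ for every~$l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lift the given maps to $\R$ so that each image lies above the preceding one. Interpolate with positive slope, and close up with a sufficiently large degree.

(ii) Enlarge the $B_l$ slightly to disjoint smooth closed discs. The covering $H(z)=kz$ has $k^2$ inverse branches over $\Delta$, with disjoint images. Take $k^2\ge m$ and compose the $\varphi_l$ with different branches. We obtain an orientation-preserving embedding of the union of the discs. By the disc theorem (see \cite[Chapter~8, \S3]{Hi}), such an embedding of finitely many disjoint discs in a connected closed oriented surface extends to a diffeomorphism~$h$. The map $H\circ h$ is as required.
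\end{proof}

\section{Symbolic maps}\label{s:symbolic}

\subsection{An example with two stacks}

Let $\Sigma=\{0,1\}^{\N}$; juxtaposition denotes concatenation. Define continuous maps of $\Sigma^2$ by
\begin{equation}\label{eq:TS}
T(0x,y)=(x,0y),\qquad T(1x,y)=(y,x),\qquad S(x,y)=(01y,x),
\end{equation}
and let $o=(0^\infty,0^\infty)$.

\begin{theorem}\label{t:symbolic}
For $0<q<\frac17$, the system $(T,S;1-q,q)$ has a unique stationary measure~$\nu_q$. It is purely atomic, and its atoms form the orbit of~$o$, which is infinite.
\end{theorem}

The orbit is infinite because $S^n(o)$ contains exactly $n$ ones. For the rest of the proof we study what happens after an application of~$S$.

\subsection{Excursions}

\begin{lemma}\label{l:excursion}
Suppose that $S$ has just been applied to $(x,y)$. There are a stopping time $\tau$ with $\E\tau\le3/(1-7q)$ and a random integer $N\ge1$ such that, after $\tau$ further steps, the trajectory is at $(0^Nx,y)$. Both $\tau$ and $N$ depend only on the maps chosen in these steps, and not on $(x,y)$.
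\end{lemma}

\begin{proof}
To a list of nonnegative integers we associate a point of $\Sigma^2$, by setting $z(c_0)=(0^{c_0}x,y)$ and
\[
z(c_0,\dots,c_k)=(0^{c_k}1y',x'),\qquad\text{where }(x',y')=z(c_0,\dots,c_{k-1}).
\]
Increasing the last entry of a list by one prefixes a zero to the first coordinate. Therefore, for $k\ge1$, the rules~\eqref{eq:TS} become
\begin{align*}
S\,z(c_0,\dots,c_k)&=z(c_0,\dots,c_k,1),\\
T\,z(c_0,\dots,c_k)&=
\begin{cases}
z(c_0,\dots,c_{k-2},c_{k-1}+1,c_k-1),&c_k\ge1,\\
z(c_0,\dots,c_{k-1}),&c_k=0.
\end{cases}
\end{align*}
We start from $S(x,y)=z(0,1)$ and follow the list. Let $\tau$ be the first time at which $k=0$, and let $N$ be the value of $c_0$ at that time. The entry $c_1$ starts at~$1$ and can decrease only by passing a unit to~$c_0$, so $N\ge1$.

It remains to estimate $\tau$. Consider
\[
V=c_0+\sum_{j=1}^k2^{j-1}(2c_j+1).
\]
For $k\ge1$, the map $S$ increases $V$ by $3\cdot2^k$, while $T$ decreases it by $2^{k-1}$ in both cases. The mean increment is thus
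\[
2^{k-1}\bigl(6q-(1-q)\bigr)\le-(1-7q).
\]
Hence $V_{n\wedge\tau}+(1-7q)(n\wedge\tau)$ is a nonnegative supermartingale. Its initial value is~$3$, which gives the bound on $\E\tau$.
\end{proof}

\subsection{Uniqueness of the stationary measure}

\begin{proof}[Proof of Theorem~\ref{t:symbolic}]
Define \emph{ground times} $0=t_0<t_1<\dots$ as follows. If $T$ is applied at time $t_i$, put $t_{i+1}=t_i+1$. If $S$ is applied, let $t_{i+1}$ be the end of the excursion of Lemma~\ref{l:excursion}. The increments are independent and identically distributed, with a finite mean~$m$. So the ground times almost surely have density $1/m$. From one ground time to the next, the point undergoes one of the moves
\begin{equation}\label{eq:ground}
(x,y)\mapsto T(x,y)\qquad\text{or}\qquad(x,y)\mapsto(0^Nx,y),\quad N\ge1,
\end{equation}
and almost surely both kinds occur infinitely often.

Let $r(x)\in\{0,1,\dots,\infty\}$ be the number of leading zeros of $x$, and put
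\[
\ell(x,y)=r(x)+r(y).
\]
By~\eqref{eq:TS}, the map $T$ never decreases $\ell$. The second move in~\eqref{eq:ground} adds at least~$1$ to it. Thus, for every initial point, $\ell$ almost surely tends to infinity along the ground times.

Now let $\theta$ be an ergodic stationary measure. Birkhoff's theorem gives $\theta\{\ell\ge n\}\ge1/m$ for every $n$, so $\theta\{\ell=\infty\}>0$. At a point with $\ell=\infty$, one of the coordinates is $0^\infty$. Since $T^{a+1}(0^a1x,0^\infty)=(0^\infty,x)$, every such point is sent into $\{0^\infty\}\times\Sigma$ by a power of~$T$. By~\eqref{eq:dom}, the set $\{0^\infty\}\times\Sigma$ has positive measure.

We can therefore choose an initial point $(0^\infty,y)$ whose empirical measures almost surely converge to~$\theta$. For this point, the first move in~\eqref{eq:ground} prefixes a zero to $y$, and the second changes nothing. Its trajectory thus tends to $o$ along the ground times. Consequently every clopen neighbourhood of $o$ has measure at least $1/m$, and $\theta(\{o\})\ge1/m$. Lemma~\ref{l:basic}(ii) completes the proof.
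\end{proof}

\section{Maps of manifolds: completing the construction}\label{s:smooth}

\subsection{Thickening the Cantor set}\label{ss:thick}

Put $I=[-1,1]$ and $J=[-1,0]$. Choose increasing $C^\infty$ diffeomorphisms $g_0$ and $c$ of $\R$ such that
\begin{gather*}
g_0(t)=t\ \text{ for }t\le0,\qquad g_0(t)<t\ \text{ for }t>0,\qquad g_0(1)=\tfrac12,\\
c(t)>t\ \text{ for }t<0,\qquad c(t)=t\ \text{ for }t\ge0,
\end{gather*}
and let $g_1(t)=(7-t)/8$. The intervals $I_0=g_0(I)$ and $I_1=g_1(I)$ are disjoint subsets of~$I$. For a binary word $w=w_1\dots w_n$ write $g_w=g_{w_1}\circ\dots\circ g_{w_n}$, and set
\[
\KK=\bigcap_{n}\ \bigcup_{|w|=n}g_w(I).
\]
The usual coding $\pi:\KK\to\Sigma$ is continuous and onto, and $\pi(g_i(t))=i\,\pi(t)$. The fibre over $0^\infty$ is the whole interval~$J$. The map $c$ sends $J$ into itself and fixes the rest of $\KK$, so $\pi\circ c=\pi$.

Let $\hat c=c\times c$. On the rectangles $I_0\times I$ and $I_1\times I$ define
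\[
\hT(u,v)=\begin{cases}\hat c\,\bigl(g_0^{-1}(u),g_0(v)\bigr),&u\in I_0,\\
\hat c\,\bigl(v,g_1^{-1}(u)\bigr),&u\in I_1,\end{cases}
\qquad
\hS(u,v)=\hat c\,\bigl(g_{01}(v),u\bigr).
\]
Each formula defines a diffeomorphism of $\R^2$. It preserves orientation, since the exchange of coordinates always comes together with the decreasing map $g_1^{\pm1}$. Both $\hT$ and $\hS$ take values in $I^2$ and preserve $\KK^2$, and $\pi\times\pi$ semiconjugates them to $T$ and~$S$.

\begin{lemma}\label{l:thick}
For $0<q<\frac17$, the system $(\hT,\hS;1-q,q)$ has a unique stationary measure on~$\KK^2$. It is purely atomic and has infinitely many atoms.
\end{lemma}

\begin{proof}
Let $\theta$ be stationary. By Theorem~\ref{t:symbolic} it projects to $\nu_q$. Hence $\theta(J^2)>0$, and $\theta$ is carried by the points whose two codes contain finitely many ones.

If $\pi(u)=w0^\infty$, then $u=g_w(t)$ with $t\in J$; put $\sigma(u)=t$. This does not depend on the choice of $w$, because $g_0$ is the identity on~$J$. We have $\sigma\circ g_i=\sigma$ and $\sigma\circ c\ge\sigma$. So the bounded function $\Phi(u,v)=\sigma(u)+\sigma(v)$ is decreased by neither $\hT$ nor~$\hS$. By stationarity, $\Phi\circ\hT=\Phi$ almost everywhere.

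On $J^2$, however, $\hT=\hat c$, and this map strictly increases $\Phi$ except at the origin. Thus $\theta(\{(0,0)\})=\theta(J^2)>0$, and Lemma~\ref{l:basic}(ii) applies. The orbit of the origin is infinite, since it projects onto the orbit of~$o$.
\end{proof}

\subsection{The example on the torus}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(a)}]
First let $d=2$ and $\T^2=(\R/20\Z)^2$. Identify $(j,(u,v))\in Q\times I^2$ with the point $(u+3j,v)$. Then $Q\times\KK^2$ becomes
\[
\Lambda=\KK'\times\KK,\qquad\text{where }\KK'=\bigcup_{j\in Q}(\KK+3j)\subset[-1,10].
\]
Let $D=[12,14]^2$. By Lemma~\ref{l:extend}(ii), there are smooth locally invertible maps $f_1,f_2$ of $\T^2$ such that:
\begin{itemize}
\item on the eight rectangles $\{j\}\times I_i\times I$ they are given by~\eqref{eq:control}, with $\hT,\hS$ in place of $T,S$;
\item they send $D$ affinely into the square $J^2\subset\Lambda$.
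\end{itemize}
Next, choose smooth functions $\chi,\chi':\R/20\Z\to[0,1]$ whose zero sets are exactly $\KK$ and $\KK'$, and put
\[
f_3(u,v)=(u,\,v+\chi'(u)),\qquad f_4(u,v)=(u+\chi(v),\,v).
\]
These diffeomorphisms are the identity on~$\Lambda$, so $\Lambda$ is invariant under all four maps.

Every point $(u,v)\notin\Lambda$ can be sent into $\Lambda$. Indeed, if $u\notin\KK'$, then $f_3$ rotates the vertical circle through this point by an amount in $(0,1]$, and some iterate brings $v$ into $[12,14]$. Now $\chi(v)>0$, so some iterate of $f_4$ brings $u$ into $[12,14]$ as well. We have reached $D$, and it remains to apply~$f_1$. The case $v\notin\KK$ is symmetric.

By Lemma~\ref{l:basic}(i), every stationary measure is carried by~$\Lambda$. On this set $f_3$ and $f_4$ act trivially, so stationarity is the same as stationarity for $f_1,f_2$ with the probabilities $p_i/(p_1+p_2)$. Lemmas~\ref{l:control} and~\ref{l:thick}, together with~\eqref{eq:q}, show that there is exactly one stationary measure, and that it is purely atomic with infinitely many atoms. A common invariant measure would be stationary, hence carried by $\Lambda$, which Lemma~\ref{l:control} forbids. Breiman's theorem gives~\eqref{eq:conv} for every initial point.

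For $d>2$, let $h$ be a diffeomorphism of $\T^{d-2}$ all of whose forward orbits converge to~$0$, for instance a product of parabolic circle maps. Replace each $f_i$ by $f_i\times h$. The only $h$-invariant measure is $\delta_0$, so all stationary measures live on $\T^2\times\{0\}$, and the conclusions persist.
\end{proof}

\subsection{The smooth example on the circle}

Here a single counter replaces the two stacks. Put
\[
J_0=[5,7],\qquad A=[-4,4]\cup J_0,\qquad A'=\{t\in\R:\dist(t,A)\le\tfrac14\}.
\]
In this subsection $T$ and $S$ denote the following maps on $A'$:
\[
T(t)=\begin{cases}2t,&|t|\le\frac{17}4,\\[2pt] 6+\frac12(t-6),&|t-6|\le\frac54,\end{cases}
\qquad S(t)=\frac t2 .
\]
The intervals $J_k=2^{-k}J_0$, $k\ge0$, are disjoint and lie in~$A$. We have $S(J_k)=J_{k+1}$ and $T(J_{k+1})=J_k$, while $T$ contracts $J_0$ towards~$6$.

Identify $(j,t)\in Q\times[-9,9]$ with $t+20j\in\R/80\Z$. By Lemma~\ref{l:extend}(i), there are smooth locally invertible circle maps such that:
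\begin{itemize}
\item $f_2$ is given by~\eqref{eq:control} on $Q\times A'$;
\item $f_1$ is given by~\eqref{eq:control} on $Q\times A$, and sends the complement of $Q\times A'$ into $\{0\}\times J_0$.
\end{itemize}
The sets
\[
\Lambda=Q\times\bigcup_{k\ge0}J_k\qquad\text{and}\qquad Y=Q\times\{0\}
\]
are invariant. Let $E$ be the set of points sent into $Y$ by some composition. It is countable, because the maps are finite-to-one.

\begin{lemma}\label{l:enter}
For every $x_0\notin E$, the trajectory almost surely enters~$\Lambda$. Moreover, every point outside $Y$ is sent into the interior of $\Lambda$ by some composition.
\end{lemma}

\begin{proof}
Take a point outside $Y$ and iterate $f_2$. If it leaves $Q\times A'$, then $f_1$ sends it into $\{0\}\times J_0$. Otherwise, after two steps it is in state~$0$ with $t\ne0$, and from then on it moves by~$T$. It cannot be doubled forever, so it reaches the second component of $A'$, and then $J_0$. In both cases one more application of $f_2$ leads to the interior of~$\Lambda$.

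Let $U=Q\times(-1,1)$, and let $h(x)$ be the probability that the trajectory of $x$ ever enters~$\Lambda$. By what we have just shown and by compactness, $h$ is bounded below by a positive constant outside~$U$. Within $U$, each return to state~$0$ multiplies $t$ by $2$ with probability $1-q>\frac12$, and by $\frac12$ otherwise. A trajectory starting outside $E$ never meets $Y$, so it almost surely lies outside $U$ infinitely often. By L\'evy's zero--one law, $h(x_n)$ converges almost surely to the indicator of the event of entering~$\Lambda$. This limit must therefore be~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(b)}]
Write a point of $\Lambda$ as $(j,2^{-k}(6+\xi))$ with $|\xi|\le1$. The map $S$ increases $k$ by one. If $k\ge1$, the map $T$ decreases $k$ by one. Neither of these moves changes~$\xi$. If $k=0$, the map $T$ keeps $k$ and halves~$\xi$.

The points with $\xi=0$ form the orbit of $a=(0,6)$. At the visits to state~$0$, the counter $k$ performs a reflected random walk, with stationary weights proportional to $(q/(1-q))^k$. So the chain on this orbit is irreducible and positive recurrent. It is aperiodic, since $f_2(a)=a$. Let $\nu$ be its stationary distribution. It has infinitely many atoms, and both the empirical measures and the laws of the trajectory $a_n=F_n(a)$ converge to it.

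Let $x_0\notin E$. By Lemma~\ref{l:enter}, $x_n$ almost surely enters $\Lambda$. After the next two consecutive letters~$2$, the points $x_n$ and $a_n$ have the same state. From then on their counters follow the same order-preserving rule, so the counters coincide once the larger one has reached~$0$. After that, $\dist(x_n,a_n)\le|\xi_n|$, and $\xi_n$ is halved whenever $a_n=a$ and $\omega_n=2$. Hence, almost surely,
\[
\limsup_{n\to\infty}\frac1n\log\dist(x_n,a_n)\le-p_2\,\nu(\{a\})\log2<0.
\]
The same count of halvings bounds $F_n'(a)$ and gives $\lambda(\nu)<0$. The assertions on convergence and on pairs of trajectories follow.

Finally, by Lemmas~\ref{l:enter} and~\ref{l:basic}(i), every stationary measure is carried by $\Lambda\cup Y$. Its restriction to $\Lambda$ is a multiple of $\nu$, because all trajectories in $\Lambda$ satisfy~\eqref{eq:conv}. So the measure is purely atomic. By Lemma~\ref{l:control}, it is not invariant under both maps.
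\end{proof}

\subsection{The Lipschitz example on the circle}

We return to the maps~\eqref{eq:TS} and merge the two stacks into one. Define $\Psi:\Sigma^2\to\Sigma$ recursively by
\[
\Psi(0^\infty,y)=0^\infty,\qquad\Psi(0^a1x,y)=0^a1\,\Psi(y,x).
\]
This map is continuous and onto. It semiconjugates $T,S$ to the maps
\begin{gather*}
\bar T(0^\infty)=0^\infty,\qquad\bar T(1x)=x,\qquad\bar T(0^a1x)=0^{a-1}10x\quad(a\ge1),\\
\bar S(x)=01x .
\end{gather*}
A stationary measure of a factor lifts to a stationary measure: take any lift and pass to a limit of its Ces\`aro averages. Thus, for $0<q<\frac17$, the only stationary measure of $(\bar T,\bar S;1-q,q)$ is $\Psi_*\nu_q$. It has an atom at $0^\infty$ and infinitely many other atoms, and it is carried by sequences with finitely many ones.

\begin{proof}[Proof of Theorem~\ref{t:lip}]
We use the notation of Section~\ref{ss:thick}, now with $g_0(t)=\min(t,t/4)$ and $g_1(t)=(7+t)/8$. Thus $I_0=[-1,\frac14]$ and $I_1=[\frac34,1]$. Define $b:I_0\cup I_1\to I$ as follows:
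\begin{itemize}
\item $b=g_1^{-1}$ on $I_1$, and $b$ is the identity on $J$;
\item $b=g_{10}\circ g_{01}^{-1}$ on $g_{01}(I)=[\frac3{16},\frac14]$;
\item on $[\frac1{16},\frac3{16}]$ it is increasing and piecewise affine, with $b(\frac1{16})=\frac14b(\frac14)=\frac{29}{128}$, $b(\frac18)=\frac12$ and $b(\frac3{16})=\frac34$;
\item $b(t/4)=b(t)/4$ for $0<t\le\frac14$.
\end{itemize}
The map $b$ is continuous and has finitely many different slopes, all positive. So it is bi-Lipschitz on $I_0$ and on~$I_1$. It satisfies $b\circ g_{0^a1}=g_{0^{a-1}10}$ on $I$ for $a\ge1$. Consequently $\hT=c\circ b$ and $\hS=g_{01}$ preserve $\KK$ and project to $\bar T$ and~$\bar S$. The proof of Lemma~\ref{l:thick}, with $\Phi=\sigma$, shows that for $0<q<\frac17$ they have a unique stationary measure on $\KK$, purely atomic and with infinitely many atoms.

Identify $(j,t)\in Q\times I$ with $t+3j\in\R/12\Z$, and let $\Lambda=Q\times\KK$. Call the components of the complement of $\Lambda$ \emph{gaps}, and call the eight gaps outside $Q\times(I_0\cup I_1)$ \emph{principal}. By Lemma~\ref{l:extend}(i), there are locally bi-Lipschitz maps $f_1,f_2$ that are given by~\eqref{eq:control}, with $\hT,\hS$, on $Q\times(I_0\cup I_1)$, and that send the midpoints of the principal gaps into the interior of $\{0\}\times J$. Let $f_3$ be the time-one map of a smooth vector field that vanishes exactly on $\Lambda$ and at the midpoints of the gaps, and points towards the midpoint within each gap.

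The gaps of $\KK$ in $I$ have midpoints $m_w=g_w(\frac12)$, and
\[
\hS(m_w)=m_{01w},\qquad\hT(m_{1w})=m_w,\qquad\hT(m_{0^a})=m_{0^{a-1}},\qquad\hT(m_{0^a1w})=m_{0^{a-1}10w}
\]
for $a\ge1$. Repeated application of $\hT$ deletes the ones of $w$ in turn, and then the zeros. So the iterates of $f_2$ bring the midpoint of any gap to that of a principal gap, and then into the interior of~$\Lambda$. The same is true of all points sufficiently close to that midpoint, and $f_3$ brings every point of the gap that close. Thus every point can be sent into $\Lambda$, where $f_3$ is the identity. Lemmas~\ref{l:basic}(i) and~\ref{l:control} conclude the proof, as on the torus.
\end{proof}

\section{H\"older regularity under contraction}\label{s:holder}

Throughout this section the assumptions of Theorem~\ref{t:holder} are in force, and $d=\dim M$.

\subsection{Contracted balls}

The first lemma is standard; compare~\cite{BM}.

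\begin{lemma}\label{l:uniform}
There is $k\ge1$ such that $\E\log\|DF_k(x)\|<0$ for all $x\in K$.
\end{lemma}

\begin{proof}
The functions $\phi_n(x)=\E\log\|DF_n(x)\|$ are continuous. Fix $m$, and cut a composition of length $n$ into blocks of length $m$ with each of the $m$ possible offsets. Adding the resulting inequalities gives
\[
m\,\phi_n(x)\le\sum_{j<n}\E\,\phi_m(F_j(x))+C_m,
\]
where $C_m$ does not depend on $n$ or~$x$. Suppose that for every $n$ there is $z_n\in K$ with $\phi_n(z_n)\ge0$. An accumulation point $\theta$ of the measures $\frac1n\sum_{j<n}\E\,\delta_{F_j(z_n)}$ is stationary, is supported in $K$, and satisfies $\int\phi_m\,d\theta\ge0$ for every~$m$. Then $\lambda(\theta)\ge0$, a contradiction.
\end{proof}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) of Theorem~\ref{t:holder} are immediate. To prove the finiteness of the set of atoms and (i)$\Rightarrow$(iii), we may replace the system by its compositions of length~$k$. Indeed, stationary measures remain stationary. Condition~(i) is also preserved: a finite invariant set of the new system, together with its images under words of length less than $k$, is invariant for the old one. So we assume that $k=1$.

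Choose $r_0>0$ small and $L>1$ so that every $f_i$ satisfies
\[
\dist(f_i(u),f_i(v))\ge L^{-1}\dist(u,v)\qquad\text{for $u,v$ in a common ball of radius }r_0,
\]
and so that the functions $L_i(x)=\sup_{B(x,r_0)}\|Df_i\|$ satisfy $\sup_K\sum_ip_i\log L_i<0$. The functions $\log L_i$ are bounded, so there are $\gamma>1$ and $\beta>0$ with
\begin{equation}\label{eq:super}
\sum_ip_i\,(\gamma L_i(x))^\beta\le1\qquad\text{for all }x\in K.
\end{equation}
For $x\in K$ and a word $w=\omega_0\dots\omega_{n-1}$, let $x_0=x,x_1,\dots,x_n$ be the corresponding trajectory, and put
\[
\Pi_j=\prod_{l<j}\gamma L_{\omega_l}(x_l),\qquad\rho(w,x)=\frac{r_0}{\max_{0\le j\le n}\Pi_j}\le r_0 .
\]

\begin{lemma}\label{l:balls}
For $u,v\in B(x,\rho(w,x))$ one has
\begin{equation}\label{eq:ball}
\dist(F_w(u),F_w(x))<r_0\gamma^{-n},\qquad\dist(F_w(u),F_w(v))\ge L^{-n}\dist(u,v).
\end{equation}
For a random word of any length $n$ and any $x\in K$,
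\begin{equation}\label{eq:tail}
\Prob\bigl(\rho(w,x)<r_0t\bigr)\le t^\beta\quad(0<t<1),\qquad\E\,\rho(w,x)^{-\beta/2}\le2r_0^{-\beta/2}.
\end{equation}
\end{lemma}

\begin{proof}
By induction, the $j$th image of $u$ is at distance at most $\gamma^{-j}\Pi_j\dist(u,x)<r_0\gamma^{-j}$ from~$x_j$. Both inequalities in~\eqref{eq:ball} follow. By~\eqref{eq:super}, $\Pi_j^\beta$ is a nonnegative supermartingale starting at~$1$. The maximal inequality gives the first estimate in~\eqref{eq:tail}, and integration gives the second.
\end{proof}

\subsection{Atoms}

\begin{proposition}\label{p:atoms}
A stationary measure $\theta$ on $K$ has at most finitely many atoms. In particular, \textup{(i)} implies~\textup{(ii)}.
\end{proposition}

\begin{proof}
Otherwise there are distinct atoms $a,b$ with $\dist(a,b)<2^{-1/\beta}r_0$. By Lemma~\ref{l:balls}, for every $n$ we have, with probability at least $\frac12$,
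\begin{equation}\label{eq:close}
0<\dist(F_n(a),F_n(b))<r_0\gamma^{-n}.
\end{equation}
The point $F_n(a)$ is always an atom, and by stationarity its law is bounded by $\theta/\theta(\{a\})$. The same holds for~$b$. Hence there is a finite set, independent of $n$, which contains each of these two points with probability at least $\frac45$. With positive probability, both lie in this set and satisfy~\eqref{eq:close}. This is impossible for large~$n$. The last assertion holds because a nonempty set of all atoms of $\theta$ is invariant.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[End of the proof of Theorem~\ref{t:holder}]
It remains to deduce (iii) from~(ii). Put $\kappa=\beta/(2d)$. For a stationary measure $\theta$ on $K$, define
\[
\En(\eps)=\int\theta(B(x,\eps))^\kappa\,d\theta(x).
\]
We will find $R>1$ and $\eps_0>0$, independent of $\theta$, such that
\begin{equation}\label{eq:goal}
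\En(\eps)\le\tfrac12\,\En(R\eps)\qquad\text{for }\eps\le\eps_0.
\end{equation}
Since $\En\le1$, iterating~\eqref{eq:goal} bounds $\En(\eps)$ by a constant times a positive power of~$\eps$. As $\theta(B(x,\eps/2))^{1+\kappa}\le\En(\eps)$, this gives~(iii).

\smallskip
\emph{Step 1: averaging.} Let $w$ be a random word whose length is uniformly distributed in $\{N,\dots,2N-1\}$. Then $\theta=\E\,(F_w)_*\theta$. With the volume normalized to have total mass one, put
\[
\mu_N=\E\,(F_w)_*\vol,\qquad\eta_N=\sup_{y\in K}\mu_N\bigl(B(y,2r_0\gamma^{-N})\bigr).
\]
We claim that $\eta_N\to0$. If not, some accumulation point of the measures $\mu_N$ has an atom in~$K$. This accumulation point is stationary. By Lemma~\ref{l:basic}(i), so is its normalized restriction to $K$, contrary to~(ii).

\smallskip
\emph{Step 2: counting preimages with weights.} Fix $N$ for the moment, and take $\eps$ small in terms of~$N$; in particular $2\eps\le r_0\gamma^{-N}$. Let $\{y_j\}$ be a maximal $\eps$-separated subset of $K$, and put $B_j=B(y_j,2\eps)$. No point lies in more than $C_1$ of these balls, where $C_1$ depends only on~$M$. Every $x\in K$ satisfies $B(x,\eps)\subset B_j$ for some $j$, so
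\begin{equation}\label{eq:cover}
\En(\eps)\le\sum_j\theta(B_j)^{1+\kappa}.
\end{equation}

Each $F_w$ is a covering map, and its inverse branches have derivative at most $L^{2N}$. So every component of $F_w^{-1}(B_j)$ contains exactly one preimage of $y_j$ and has diameter at most $4L^{2N}\eps$. Distances between distinct preimages of a point are bounded below in terms of~$N$. Hence, for small $\eps$, distinct components are more than $4L^{2N}\eps$ apart. Let $\UU_j(w)$ be the set of components that meet $K$, and for $U\in\UU_j(w)$ put $\rho_U=\sup_{x\in U\cap K}\rho(w,x)$. We claim that
\begin{equation}\label{eq:count}
\E\sum_{U\in\UU_j(w)}\rho_U^{\,d}\le C_2\,\eta_N,
\end{equation}
where $C_2$ does not depend on $N$, $\eps$ or~$j$.

Choose arbitrary points $x_U\in U\cap K$. For $U\ne U'$, the images of $x_U$ and $x_{U'}$ are less than $4\eps$ apart. By the second inequality in~\eqref{eq:ball}, neither point lies in the ball of radius $\rho(w,\cdot)$ around the other. Thus the balls $B(x_U,\frac12\rho(w,x_U))$ are disjoint. By the first inequality in~\eqref{eq:ball}, $F_w$ maps all of them into $B(y_j,2r_0\gamma^{-N})$. Comparing volumes, we get
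\[
\sum_U\rho(w,x_U)^d\le C_2\vol\bigl(F_w^{-1}B(y_j,2r_0\gamma^{-N})\bigr).
\]
Taking the supremum over the points $x_U$ and then the expectation proves~\eqref{eq:count}.

\smallskip
\emph{Step 3: comparing the two scales.} Stationarity gives $\theta(B_j)=\E\sum_{U\in\UU_j(w)}\theta(U)$. By H\"older's inequality and~\eqref{eq:count},
\[
\theta(B_j)^{1+\kappa}\le(C_2\eta_N)^\kappa\;\E\sum_{U\in\UU_j(w)}\theta(U)^{1+\kappa}\rho_U^{-\beta/2}.
\]
Put $R=5L^{2N}$. For $x\in U\cap K$ we have $U\subset B(x,R\eps)$ and $\rho_U\ge\rho(w,x)$. Therefore
\[
\theta(U)^{1+\kappa}\rho_U^{-\beta/2}\le\int_U\theta(B(x,R\eps))^\kappa\,\rho(w,x)^{-\beta/2}\,d\theta(x).
\]
For a fixed $w$, each point belongs to at most $C_1$ of the sets $U$ as $j$ varies. Summing over $j$ and using~\eqref{eq:cover} and~\eqref{eq:tail}, we obtain
\[
\En(\eps)\le2C_1r_0^{-\beta/2}\,(C_2\eta_N)^\kappa\;\En(R\eps).
\]
By Step~1, we can choose $N$ so that the coefficient is at most $\frac12$. This is~\eqref{eq:goal}.
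\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:optimal}]
Since $\nu$ has infinitely many atoms, the assumption of Theorem~\ref{t:holder} fails for $K=M$. So some ergodic stationary measure has a nonnegative exponent, and it differs from~$\nu$. Its typical points are exceptional for~\eqref{eq:conv}. Every preimage of an exceptional point under any $f_i$ is exceptional too. If the exceptional set were finite, all the coverings $f_i$ would therefore have a single sheet and be diffeomorphisms. Then $\nu$ would be H\"older by~\cite{GKM}, although it has atoms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} P.~G. Barrientos and D.~Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem{Br} L.~Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. \textbf{31} (1960), 801--803.

\bibitem{BOS} S.~Brofferio, H.~Oppelmayer and T.~Szarek, \emph{Unique ergodicity for random noninvertible maps on an interval}, arXiv:2401.12361.

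\bibitem{GS} \'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. \textbf{62} (1987), 185--239.

\bibitem{GKM} A.~Gorodetski, V.~Kleptsyn and G.~Monakov, \emph{H\"older regularity of stationary measures}, arXiv:2209.12342.

\bibitem{GK} V.~P.~H. Goverse and V.~Kleptsyn, \emph{Atomic physical measures for non-invertible random dynamical systems}, arXiv:2607.11421.

\bibitem{Gu} Y.~Guivarc'h, \emph{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 483--512.

\bibitem{Hi} M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics, vol.~33, Springer, 1976.

\bibitem{Mo} C.~Moore, \emph{Generalized shifts: unpredictability and undecidability in dynamical systems}, Nonlinearity \textbf{4} (1991), 199--230.

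\end{thebibliography}

\end{document}
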